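# Heterogeneous Effects of Endogenous Treatments under Unknown Interference in a Large Network

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper studies marginal effects of an endogenous treatment in one large network when it is not known whose treatment affects whose outcome. Treatments are chosen in a game of incomplete information, as in Chen and Sasaki (2025), and the instruments have a known distribution. We assume no exposure mapping, no functional form for outcomes, and no decay of spillovers with distance. We identify marginal exposure effects by weighting with the joint density of the equilibrium propensity scores. For a direct effect of smoothness $s$ and total interference $B$ per node, the resulting estimator attains the minimax rate $n^{-s/(2s+3)}+\sqrt{B/n}$. For spillovers of fixed sign but arbitrary range, the minimax rate is $n^{-s/(2s+3)}+n^{-1/4}$. Whenever the interference term is negligible, standard errors computed as if the data were independent give asymptotically exact confidence intervals.

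## 1 Introduction

The marginal treatment effect of Heckman and Vytlacil (2005) describes how the gain from a treatment varies with the unobserved resistance to taking it. Chen and Sasaki (2025, hereafter CS) bring this parameter to a single network in which take-up is strategic and treatments spill over. Their inference requires a correct exposure mapping, a separable and linear response function, and weak dependence in the sense of Kojevnikov, Marmer and Song (2021). For randomized treatments, much is known about what can be learned when the exposure mapping is wrong (Sävje, Aronow and Hudgens, 2021; Leung, 2022; Sävje, 2024). We answer this question for marginal effects of an endogenous treatment.

There are two obstacles. First, a node's instrument changes its neighbors' beliefs, hence their treatments, hence its own outcome. The instrument is therefore not excluded, and without an exposure mapping there is no known statistic to control for. Second, outcomes produced by contagion or coordination can be dependent across the entire network, which rules out HAC and cluster methods.

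We remove the first obstacle by inverting the equilibrium conditions. They tell us which joint movement of the instruments changes one propensity score and leaves all the others fixed. Local instrumental variables along this direction identify marginal effects under arbitrary interference (Theorem 3.1).

The second obstacle turns out to be small. The estimator uses nodes whose propensity scores lie in a window of half-width $h$. Unless a node's resistance lies in the same window, moving its score within the window changes no treatment and hence no outcome anywhere. Such nodes generate nearly all of the variance, and their contribution is asymptotically normal under every pattern of interference. The remaining nodes matter only through pairs that affect each other. Theorems 5.1 and 5.2 turn this observation into exact inference without a network variance estimator. Theorem 5.3 gives matching lower bounds for every admissible network. They show that the statistical costs of endogeneity and of interference add rather than multiply.

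These results have a price. We keep a correctly specified first stage with a unique equilibrium, and we take outcomes to be bounded. Unlike CS, we need the distribution of the instruments, as in experiments and in Borusyak and Hull (2023). Our parameters hold distant treatments at their realized values. They do not describe treating everyone, an effect that cannot be estimated under arbitrary interference (Basse and Airoldi, 2018).

This paper adds to the literature on endogenous treatments with interference. Hoshino and Yanagi (2023) and Wu (2025) study marginal effects within small groups. Trinh (2026) treats a single network with a parametric model and an exposure mapping. Closest in aim, Hoshino and Yanagi (2024) estimate complier effects under unknown interference with a binary instrument. They assume that spillovers decay and that a noncomplier's outcome does not respond to its own instrument, which generally fails in the game of CS. Owusu and Avila Márquez (2026) study identification under arbitrary interference in outcomes but not in take-up. We know of no earlier minimax rate or limit distribution for marginal treatment effects under unknown interference.

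The proofs borrow several ideas. Integration by parts is used as in Powell, Stock and Stoker (1989). The central limit argument follows Bolthausen (1982) and the conditional centering method of Comets and Janžura (1998); see also Deb (2025). Robinson (1983) showed that kernel smoothing removes dependence in mixing time series. We adapt the classical $\sqrt n$ bound on the total influence of a monotone function (O'Donnell, 2014), and one lower bound builds on the random monotone functions of Talagrand (1996).

Section 2 describes the model, Section 3 treats identification, and Section 4 defines the estimator. Section 5 contains the main theorems, and Section 6 concludes. Proofs are collected in the appendix.

## 2 Setup

We observe an outcome $Y_i$, a binary treatment $D_i$ and exogenous variables $Z_i$ for nodes $i=1,\dots,n$. All probabilities are conditional on the covariates, the network and any common shocks. For a set $N$ of nodes, $p_N$ and $p_{-N}$ denote the coordinates of a vector $p$ inside and outside $N$. The constants $c,C>0$ depend only on the fixed quantities in the assumptions.

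### 2.1 Outcome Production

Node $i$ has a random potential outcome function $Y_i(\cdot):\{0,1\}^n\to[-1,1]$, and $Y_i=Y_i(D)$. It also has an unobserved resistance $V_i$. Let $\mathcal U$ be the $\sigma$-field generated by all the pairs $(V_i,Y_i(\cdot))$. For now, these pairs may be arbitrarily dependent.

### 2.2 Treatment Choice

**Assumption 2.1 (Selection and Exogeneity).**

1. $D_i=\mathbb 1\{V_i\le P_i\}$, where $P=(P_1,\dots,P_n)$ is a function of $Z$ and each $V_i$ is uniform on $[0,1]$.
2. $Z$ is independent of $\mathcal U$.

The leading case is the game in CS, which builds on Lee, Li and Lin (2014) and Xu (2018). With $F$ the logistic distribution function, the propensity scores solve
$$P_i=F\Big(Z_i'\beta+\lambda\sum_jW_{ij}P_j\Big),\qquad |\lambda|<4. \tag{2.1}$$
Here $W$ is nonnegative, with zero diagonal and row sums at most one. The right side is a contraction in $P$, so the solution is unique. Although $P_i$ depends on instruments throughout the network, the inverse map is local:
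$$Z_i'\beta=\zeta_i(P),\qquad \zeta_i(p)=\operatorname{logit}p_i-\lambda(Wp)_i. \tag{2.2}$$

Our theory uses the game only through the law of $P$. Suppose that $P$ has a positive density $q=e^\ell$ on $\mathcal I^n$, where $\mathcal I\subset(0,1)$ is an interval. Let $q_N(p)$ be the conditional density of $P_N$ at $p_N$ given $P_{-N}=p_{-N}$. For $i\ne j$, a *mixed difference* is
$$\ell(p_i,p_j)-\ell(p_i',p_j)-\ell(p_i,p_j')+\ell(p_i',p_j'),$$
with the other coordinates held at any common values.

**Assumption 2.2 (Instrument Variation).** There is a fixed compact interval $J\subset\mathcal I$ such that:

1. For each $m$, $q_N(p)$ is bounded above and away from zero, uniformly over $n$, $|N|\le m$ and all $p$ with $p_N\in J^N$.
2. $\ell$ is $C$-Lipschitz in each coordinate while that coordinate ranges over $J$.
3. There are numbers $c_{ij}=c_{ji}$ with $\max_i\sum_{j\ne i}c_{ij}\le C$ such that every mixed difference is at most $c_{ij}$ in absolute value, and at most $c_{ij}|p_j-p_j'|$ if $p_j,p_j'\in J$.

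Part 1 is an overlap condition. Part 3 requires the interactions among scores to be summable, but not small. The next lemma verifies the assumption in the game, without a bound on degrees.

**Lemma 2.1 (Instrument Variation in the Game).** In (2.1), let $W$ have bounded column sums, and let the indices $Z_i'\beta$ be independent with densities $e^{-\psi_i}$.

(a) If $|\psi_i(0)|$, $|\psi_i'|$ and $|\psi_i''|$ are uniformly bounded, then Assumption 2.2 holds with $\mathcal I=(0,1)$ and any $J$.

(b) Suppose only that $|\psi_k'|,|\psi_k''|\le C$ on intervals $O_k$. Fix $J$. Condition on the set $\{i:P_i\in J\}$ and on the scores outside it, which confines $P$ to a box. Call $i$ *active* if $P_i\in J$ and if, throughout the box, $\zeta_k(p)\in O_k$ for $k=i$ and for all $k$ with $W_{ki}>0$. Conditional also on the scores of all inactive nodes, the active nodes satisfy Assumption 2.2 with $\mathcal I=J$.

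The proof is in Appendix A.1. Part (a) covers logistic and Student instruments. Part (b) covers Gaussian and bounded instruments. In that case our theorems apply with the active nodes as the population, the treatments of the other nodes being absorbed into $Y_i(\cdot)$.

## 3 Identification

### 3.1 The Parameters of Interest

For each $i$, the researcher chooses a block of nodes $N_i\ni i$ and a contrast $a_i:\{0,1\}^{N_i}\to[-1,1]$. The individual effect is
$$\delta_i=\sum_{d\in\{0,1\}^{N_i}}a_i(d)\,Y_i(d,D_{-N_i}). \tag{3.1}$$
The block only defines the question. Nodes outside it may still affect $Y_i$.

**Example 3.1.** The direct effect $\delta_i=Y_i(1,D_{-i})-Y_i(0,D_{-i})$ has $N_i=\{i\}$, $a_i(1)=1$ and $a_i(0)=-1$. Replacing $Y_i$ by $\sum_jW_{ij}Y_j$ gives the effect of $i$'s treatment on its neighbors. □

**Example 3.2.** Let $T_i$ be a possibly misspecified exposure mapping that depends on $D_{N_i}$. Let $a_i$ be the uniform distribution on $\{T_i=t'\}$ minus the uniform distribution on $\{T_i=t\}$. Then $\delta_i$ is the effect of moving the exposure from $t$ to $t'$. □

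Fix a compact interval $J_0$ in the interior of $J$, and a resistance level $v$ in the interior of $J_0$.

**Assumption 3.1 (Blocks and Kernels).**

1. For a fixed $m$, each block has at most $m$ nodes and each node lies in at most $m$ blocks.
2. $K\in C^3(\mathbb R)$ is supported in $[-1,1]$ and integrates to one, and $\omega$ is a smooth probability density supported in $J_0$.
3. The window $H=[v-h,v+h]$ is contained in $J_0$.

Part 1 is automatic in Example 3.1. Write $K_h(u)=h^{-1}K((u-v)/h)$ and $N_i^\circ=N_i\setminus\{i\}$. Our first parameter is
$$\tau_h=\frac1n\sum_ik_i\delta_i,\qquad k_i=K_h(V_i)\prod_{j\in N_i^\circ}\omega(V_j). \tag{3.2}$$
It is the kernel average that one would compute if all individual effects and resistances were observed.

### 3.2 Identification without an Exposure Mapping

Let $|d|$ be the number of ones in $d$. Define the observable quantity
$$\eta_i=(-1)^{|D_{N_i}|}\,a_i(D_{N_i})\,Y_i\,\frac{\dot k_i(P)}{q_{N_i}(P)},\qquad \dot k_i(p)=K_h'(p_i)\prod_{j\in N_i^\circ}\omega'(p_j). \tag{3.3}$$
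For the direct effect, this reduces to $\eta_i=-Y_iK_h'(P_i)/q_{\{i\}}(P)$.

**Theorem 3.1 (Identification).** Under Assumptions 2.1, 2.2 and 3.1,
$$E[\eta_i\mid\mathcal U,P_{-N_i}]=k_i\delta_i .$$
For the direct effect the weight is unique. If an integrable $w(P)$ satisfies $E[w(P)Y_i\mid\mathcal U]=E[k_i\delta_i\mid\mathcal U]$ for all possible values of the unobservables, then $w(P)=-K_h'(P_i)/q_{\{i\}}(P)$ almost surely.

The proof is in Appendix A.1. Conventional local instrumental variables use the marginal density of $P_i$ instead, and so confuse direct effects with spillovers. For instance, take two linked nodes with $Y_1=D_2$. The direct effect is zero, yet $E[Y_1\mid P_1=p]=E[P_2\mid P_1=p]$ varies with $p$ when $\lambda\ne0$.

### 3.3 The Marginal Effect at a Point

To pass from the kernel average to a curve, we add the following condition.

**Assumption 3.2 (Independent Types and Smoothness).**

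1. The pairs $(V_i,Y_i(\cdot))$ are independent across $i$.
2. For all $i$ and $d\in\{0,1\}^n$, the function $\mu_i(d,u)=E[Y_i(d)\mid V_i=u]$ is Hölder of order $s>0$ in $u\in J$, with a fixed constant. Moreover, $\int u^lK(u)\,du=0$ for integers $1\le l<s$.

Part 1 concerns the potential outcome functions. Realized outcomes share the argument $D$ and can still be perfectly dependent. Define
$$\tau(u)=\frac1n\sum_i\sum_{d}a_i(d)\,\mu_i\big((d,D_{-N_i}),u\big). \tag{3.4}$$
Here $\mu_i$ is the marginal exposure response $\overline{MER}$ of CS. If the exposure mapping in Example 3.2 is correct, then $\tau(v)$ is the average over nodes of their marginal exposure effect. Without interference, Example 3.1 gives the usual marginal treatment effect.

**Corollary 3.1.** Under Assumptions 2.1, 2.2, 3.1 and 3.2, $E\tau(v)=\lim_{h\to0}n^{-1}\sum_iE\eta_i$.

The proof is in Appendix A.1.

## 4 Estimation

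The estimator and its standard error are
$$\hat\tau=\frac1n\sum_i\eta_i,\qquad \hat\sigma^2=\frac1{n^2}\sum_i\eta_i^2. \tag{4.1}$$
The standard error treats the summands as independent. The network enters only through $P$ and $q$. In the game, $q$ has the closed form (A.1), and $q_{N_i}$ requires an integral of dimension $|N_i|$. We first take $\theta=(\beta',\lambda)'$ as known. Proposition 5.3 then shows that estimating it has no first-order effect.

## 5 Econometric Theory

Assumptions 2.1, 2.2 and 3.1 are maintained throughout this section.

### 5.1 Interference Properties

Suppose that $N_i$ and $N_j$ are disjoint. Write $Y_l(d,d')$ for the outcome of node $l$ when these blocks receive $d$ and $d'$ and all other nodes keep their realized treatments. Let
$$b_{ij}=\max_{d,d',d''}\big|Y_i(d,d')-Y_i(d,d'')\big|,$$
and set $b_{ij}=0$ if the blocks overlap. We measure interference by
$$R_n=\frac1{n^2}\sum_{i,j}|k_ik_j|\,E[b_{ij}b_{ji}\mid\mathcal U],\qquad B_n=\sup_{u\in J}\frac1n\sum_{i,j}E[b_{ij}^2\mid V_i=u].$$
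Only pairs that affect each other, and whose resistances both lie in $H$, contribute to $R_n$. If each outcome depends on at most $B$ treatments, then $B_n\le4mB$. Under the exposure mapping of CS, both measures are zero.

**Proposition 5.1.** For every $\mathcal U$-measurable set $Q$ of nodes,
$$E\Big[\Big(\sum_{i\in Q}(\eta_i-k_i\delta_i)\Big)^2\,\Big|\,\mathcal U\Big]\le \frac{C|Q|}{h^3}+Cn^2R_n .$$

A purely qualitative restriction is enough to control $R_n$.

**Definition 5.1.** Spillovers are *sign-stable* if, for every $i\neq j$ and every $d_i$, the effect on $Y_i(d)$ of raising $d_j$ is either nonnegative for all values of the remaining treatments or nonpositive for all of them.

The signs are unknown and may depend on the pair and on the unobservables. Any outcome that is monotone in other nodes' treatments qualifies. This includes threshold contagion with network-wide cascades and extremal equilibria of supermodular games.

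**Proposition 5.2.**

1. If $\sum_jE[b_{ij}\mid\mathcal U]\le\bar B_n$ for all $i$, then $R_n=O_p(\bar B_n/(nh))$.
2. If spillovers are sign-stable, then $R_n=O_p((nh)^{-1/2})$.
3. Under Assumption 3.2(1), $ER_n\le CB_n/n$. If spillovers are also sign-stable, then $B_n\le C\sqrt n$.

Both propositions are proved in Appendix A.2.

### 5.2 Asymptotic Properties

**Assumption 5.1 (Bandwidth and Nondegeneracy).** $h\to0$, $nh^3\to\infty$, and $(nh^3\hat\sigma^2)^{-1}=O_p(1)$.

Since $E\hat\sigma^2\le C/(nh^3)$, the last condition says that the observed standard error has its natural order. It excludes, for example, outcomes that are identically zero.

**Theorem 5.1 (Asymptotic Normality).** Under Assumption 5.1, with arbitrary interference and arbitrary dependence among the unobservables,
$$\hat\tau-\tau_h=\hat\sigma\,\mathcal Z_n+O_p\big((nh^2)^{-1/2}+R_n^{1/2}\big),\qquad \mathcal Z_n\overset d\to N(0,1).$$
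In particular, $(\hat\tau-\tau_h)/\hat\sigma\overset d\to N(0,1)$ if $nh^3R_n\overset p\to0$. This condition holds if $\bar B_nh^2\to0$, or if spillovers are sign-stable and $nh^5\to0$.

The next theorem gives the corresponding result for the curve.

**Theorem 5.2 (Estimation and Inference at a Point).** Under Assumption 3.2,
$$E\big(\hat\tau-\tau(v)\big)^2\le C\Big(h^{2s}+\frac1{nh^3}+\frac{B_n}n\Big).$$
If Assumption 5.1 also holds, $nh^{2s+3}\to0$ and $B_nh^3\to0$, then
$$\frac{\hat\tau-\tau(v)}{\hat\sigma}\overset d\to N(0,1).$$
For sign-stable spillovers, $nh^6\to0$ implies $B_nh^3\to0$.

Thus $\hat\tau\pm z_{1-\alpha/2}\hat\sigma$ has limiting coverage exactly $1-\alpha$. For average effects of a randomized treatment, by contrast, conventional intervals can fail under unknown interference (Sävje, Aronow and Hudgens, 2021).

We next allow for an estimated first stage.

**Proposition 5.3 (Estimated Weights).** Consider (2.1) with bounded column sums and a fixed parameter $\theta_0$. Let $Z_i=(Z_{i1},X_i')'$, where $X_i$ is bounded and $Z_{i1}$ has coefficient $\beta_1\ne0$. Let the $Z_{i1}$ be independent with $E|Z_{i1}|\le C$ and with known densities $g_i$ whose logarithms satisfy the bounds in Lemma 2.1(a). Suppose that $h\to0$, $nh^3\to\infty$ and $\hat\theta-\theta_0=O_p(n^{-1/2})$.

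Then computing (4.1) at $\hat\theta$ changes $\hat\tau$ and $\hat\sigma$ by $o_p((nh^3)^{-1/2})$. The same is true if the factors $1/q_{N_i}$ carry a further uniform error of order $o_p((nh)^{-1/2})$.

The hypothesis on $\hat\theta$ concerns only the first stage, in which treatments are independent given $Z$; see Xu (2018) and CS for estimators. The last sentence of the proposition leaves room for estimating the instrument density. The three results of this subsection are proved in Appendix A.3.

### 5.3 Minimax Properties

We now show that the rate in Theorem 5.2 cannot be improved. Consider the direct effect. Let $\mathcal P(B)$ be the class of laws of the unobservables that satisfy Assumption 3.2 and $B_n\le B$. Let $\mathcal P_\pm$ be the class of those that satisfy Assumption 3.2 and are sign-stable.

**Theorem 5.3 (Minimax Rates).** For every known first stage satisfying Assumption 2.2, all large $n$ and all $0\le B\le n$,
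$$\inf_{\tilde\tau}\sup_{\mathcal P(B)}\big\{E(\tilde\tau-\tau(v))^2\big\}^{1/2}\asymp n^{-s/(2s+3)}+\sqrt{B/n},$$
$$\inf_{\tilde\tau}\sup_{\mathcal P_\pm}\big\{E(\tilde\tau-\tau(v))^2\big\}^{1/2}\asymp n^{-s/(2s+3)}+n^{-1/4}.$$
The infima run over all functions of $(Y,D,Z)$. Both rates are attained by $\hat\tau$ with $h=n^{-1/(2s+3)}$, a choice that does not depend on $B$.

The proof is in Appendix A.4. The first term is the classical rate for a regression derivative with independent data (Stone, 1980). Unknown interference therefore leaves the rate unchanged if and only if $B=O(n^{3/(2s+3)})$. Uniformly consistent estimation is possible if and only if $B=o(n)$. Sign-stable spillovers leave the rate unchanged if and only if $s\le3/2$, which includes Lipschitz effects. Finally, if $Bh^3\to\infty$, the minimax error is of larger order than $\hat\sigma$, so the threshold in Theorem 5.2 has the right order.

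## 6 Conclusion

Given a model of take-up and the distribution of the instruments, marginal effects of an endogenous treatment can be learned from one network without a model of how treatments spill over to outcomes. We have determined how much interference is compatible with the independent-data rate, and shown that ordinary standard errors are valid below that level. Our results do not cover a misspecified first stage or unknown selection among multiple equilibria.

## Appendix A. Proofs and Auxiliary Results

### A.1 Proofs for the Identification Results

**Proof of Lemma 2.1.** Put $f_k=p_k(1-p_k)$. By uniqueness of the equilibrium, $\zeta$ is a bijection from $(0,1)^n$ onto $\mathbb R^n$. Its Jacobian is $\operatorname{diag}(f)^{-1}(I-\lambda\operatorname{diag}(f)W)$, and $\|\lambda\operatorname{diag}(f)W\|_\infty\le|\lambda|/4<1$. Hence
$$\ell(p)=-\sum_k\psi_k(\zeta_k(p))-\sum_k\log f_k+\Phi(f),\qquad \Phi(f)=\log\det\big(I-\lambda\operatorname{diag}(f)W\big). \tag{A.1}$$
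Let $G=\lambda W(I-\lambda\operatorname{diag}(f)W)^{-1}$. Then
$$\partial\Phi/\partial f_j=-G_{jj},\qquad \partial^2\Phi/\partial f_i\partial f_j=-G_{ij}G_{ji}.$$
Entrywise, $|G|\le\bar G=|\lambda|W(I-|\lambda|W/4)^{-1}$, and $\bar G$ has bounded row sums.

(a) For $p_j\in J$ we have $|\partial\ell/\partial p_j|\le C(1+\sum_kW_{kj})\le C$, which gives part 2 of Assumption 2.2.

For part 3, consider the mixed difference of each term of (A.1), and put $\Delta=|p_j-p_j'|$.

- The term $\Phi$ contributes at most $\bar G_{ij}\bar G_{ji}\Delta$.
- For $k\ne i,j$, the term $\psi_k$ contributes at most $CW_{ki}W_{kj}\Delta$, by the bound on $\psi_k''$.
- The term $\psi_i$ contributes at most $CW_{ij}\Delta$, by the bound on $\psi_i'$.
- The term $\psi_j$ contributes at most $CW_{ji}$ in general, and at most $CW_{ji}\Delta$ when $p_j,p_j'\in J$, since the logit is Lipschitz on $J$.

We may thus take $c_{ij}=C\{W_{ij}+W_{ji}+(W'W)_{ij}+\bar G_{ij}\bar G_{ji}\}$, which has bounded row sums.

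As $p_N$ ranges over $(0,1)^N$, both $\Phi$ and $\sum_{k\notin N}\psi_k(\zeta_k)$ vary by at most $C|N|$. For $k\in N$, $\psi_k(\zeta_k)$ is within $C$ of $\psi_k(\operatorname{logit}p_k)$. Therefore
$$q_N(p)=e^{O(|N|)}\prod_{k\in N}\frac{e^{-\psi_k(\operatorname{logit}p_k)}}{f_k}, \tag{A.2}$$
because the product is itself a probability density. This gives part 1.

(b) The conditional density of the active scores is proportional to $q$ on a product of copies of $J$. Every $\zeta_k$ that depends on an active coordinate stays in $O_k$ there. The calculations for parts 2 and 3 are thus unchanged. Part 1 follows from part 2 because $\mathcal I=J$. □

**Proof of Theorem 3.1.** If $\chi$ is continuously differentiable and supported in $J$, then
$$\int_0^{V_j}\chi'=\chi(V_j)=-\int_{V_j}^1\chi'.$$
Let $d(p)=(\mathbb 1\{V_j\le p_j\})_{j\in N_i}$. Applying this identity in each coordinate gives, for every function $\varphi$ on $\{0,1\}^{N_i}$,
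$$\int(-1)^{|d(p)|}\varphi(d(p))\,\dot k_i(p)\,dp_{N_i}=k_i\sum_d\varphi(d). \tag{A.3}$$
Given $\mathcal U$ and $P_{-N_i}$, the treatments $D_{-N_i}$ are fixed and $P_{N_i}$ has density $q_{N_i}$. The first claim is (A.3) with $\varphi(d)=a_i(d)Y_i(d,D_{-N_i})$.

For uniqueness, take $Y_i(d)=\prod_jd_j$. The difference of two valid weights then has integral zero over every orthant $\{P\ge V\}$, $V\in[0,1]^n$. Orthants determine a finite signed measure, so the difference vanishes almost surely. □

**Proof of Corollary 3.1.** Let $E_i$ integrate out the unobservables of the nodes in $N_i$, holding $Z$ and all other unobservables fixed. This leaves $D_{-N_i}$ fixed. By independence, $\int\omega=1$ and Taylor's theorem,
$$\frac1n\sum_iE_i[k_i\delta_i]=\int K_h(u)\tau(u)\,du=\tau(v)+O(h^s). \tag{A.4}$$
Take expectations and apply Theorem 3.1. □

### A.2 Proofs for the Interference Properties

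We begin with a near-independence property of the weights.

**Lemma A.1.** Let $N$ and $N'$ be disjoint sets of at most $m$ nodes, and let $c(N,N')=\sum_{l\in N,\,l'\in N'}c_{ll'}$. Then
$$\Big|\frac{q_{N\cup N'}}{q_N\,q_{N'}}-1\Big|\le C\,c(N,N').$$

**Proof.** Fix the other coordinates and write $\rho(x,y)=q_{N\cup N'}$, where $x=p_N$ and $y=p_{N'}$. The ratio equals the product of the two marginals of $\rho$ divided by $\rho$, that is,
$$\iint\frac{\rho(x,y')\rho(x',y)}{\rho(x,y)\rho(x',y')}\,\rho(x',y')\,dx'dy'.$$
The logarithm of the fraction telescopes into one mixed difference for each pair $(l,l')$. It is therefore at most $c(N,N')\le C$ in absolute value. □

**Proof of Proposition 5.1.** Condition on $\mathcal U$ and put $e_i=\eta_i-k_i\delta_i$. By Theorem 3.1 and overlap,
$$Ee_i^2\le E\eta_i^2\le C\int(K_h')^2\le Ch^{-3}. \tag{A.5}$$
Each block meets at most $m^2$ blocks, so overlapping pairs contribute at most $C|Q|h^{-3}$.

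For disjoint blocks, condition further on the scores outside $N_i\cup N_j$. Write $\sum^*$ for $k_ik_j\sum_{d,d'}a_i(d)a_j(d')$. Lemma A.1, the bound $\int|\dot k_i|\le C/h$, and two applications of (A.3) give
$$E\eta_i\eta_j=\sum\nolimits^*Y_i(d,d')Y_j(d,d')+O\big(c(N_i,N_j)h^{-2}\big).$$
Integrating first over $P_{N_i}$ and using (A.3) once gives
$$E[\eta_ik_j\delta_j]=\sum\nolimits^*E\big[Y_i(d,D_{N_j})\big]\,Y_j(d,d'),$$
and symmetrically for $E[k_i\delta_i\eta_j]$. By definition,
$$E[k_i\delta_ik_j\delta_j]=\sum\nolimits^*E\big[Y_i(d,D_{N_j})Y_j(D_{N_i},d')\big].$$
Combining the four terms,
$$Ee_ie_j=\sum\nolimits^*E\big[\{Y_i(d,d')-Y_i(d,D_{N_j})\}\{Y_j(d,d')-Y_j(D_{N_i},d')\}\big]+O\big(c(N_i,N_j)h^{-2}\big).$$
The first term is at most $4^m|k_ik_j|b_{ij}b_{ji}$ in absolute value. Since $\sum_jc(N_i,N_j)\le C$, the error terms sum to $O(|Q|h^{-2})$. □

**Proof of Proposition 5.2.** Let $M=\{i:V_i\in H\}$, so that $E|M|=2nh$. We have $|k_i|\le Ch^{-1}\mathbb 1\{i\in M\}$ and $b_{ji}\le2$. Hence $R_n\le C|M|\bar B_n/(nh)^2$, which proves part 1.

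Now let spillovers be sign-stable. Let $Q$ be any $\mathcal U$-measurable set of nodes $j$ with $V_{N_j}\in J_0^{N_j}$. We claim that, for every $i$,
$$\sum_{j\in Q}E[b_{ij}\mid\mathcal U]\le C|Q|^{1/2}. \tag{A.6}$$
Condition on $\mathcal U$, discard those $j$ whose blocks meet $N_i$, and let $Q'=\bigcup_{j\in Q}N_j$. Choose a smooth $\chi$ supported in $J$ and equal to one on $J_0$. Put $\xi_l=-\chi'(P_l)/q_{\{l\}}(P)$. Then $E\xi_l^2\le C$. By Lemma A.1 and $\int\chi'=0$, we also have $|E\xi_l\xi_{l'}|\le Cc_{ll'}$ for $l\neq l'$.

Fix $d\in\{0,1\}^{N_i}$, and let $y=Y_i(d,\cdot)$. Let $\Delta_ly$ be its difference in coordinate $l$, and let $\epsilon_l\in\{-1,1\}$ be the constant sign of that difference. As in Theorem 3.1, $E[\xi_ly(D_{-N_i})\mid P_{-l}]=\Delta_ly(D_{-N_i})$ for $l\in Q'$. The Cauchy–Schwarz inequality gives
$$\sum_{l\in Q'}E|\Delta_ly(D_{-N_i})|=E\Big[y(D_{-N_i})\sum_{l\in Q'}\epsilon_l\xi_l\Big]\le C|Q'|^{1/2}. \tag{A.7}$$

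By telescoping, $b_{ij}\le\sum_{d,d'}\sum_{l\in N_j}|\Delta_lY_i(d,d')|$. Given $P_{-N_j}$, every value $d'$ of $D_{N_j}$ has probability at least $c$. This follows from overlap, since the resistances in $N_j$ are bounded away from the endpoints of $J$. Consequently,
$$Eb_{ij}\le C\sum_d\sum_{l\in N_j}E|\Delta_lY_i(d,D_{-N_i})|.$$
Summing over $j$ and using (A.7) proves (A.6). Taking $Q=\{j:k_j\ne0\}\subset M$ yields $R_n\le C|M|^{3/2}/(nh)^2$, which proves part 2.

Under Assumption 3.2(1), $V_{N_j}$ is independent of $(V_{N_i},b_{ij})$ when the blocks are disjoint. Since $2b_{ij}b_{ji}\le b_{ij}^2+b_{ji}^2$ and $E|k_j|\le C$,
$$ER_n\le\frac C{n^2}\sum_{i,j}E\big[|K_h(V_i)|\,b_{ij}^2\big]\le\frac{CB_n}n.$$
The same independence gives
$$E[b_{ij}^2\mid V_i]\le CE\big[b_{ij}\mathbb 1\{V_{N_j}\in J_0^{N_j}\}\mid V_i\big].$$
Under sign stability, (A.6) bounds the sum of the right side over $j$ by $C\sqrt n$. □

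### A.3 Proofs for the Asymptotic Results

Keep $M=\{i:V_i\in H\}$, and define
$$S=\{i\notin M:P_i\in H\},\qquad \mathcal G=\sigma(\mathcal U,S,P_{-S}),\qquad u_i=(P_i-v)/h.$$
Overlap implies $|S|=O_p(nh)$. Given $\mathcal G$, the vector $P_S$ has density proportional to $q$ on $H^S$. For $i\in S$ we have $D_i=\mathbb 1\{V_i<v-h\}$. Hence *all treatments and all outcomes are $\mathcal G$-measurable*. Let $P^\circ$ be the $\mathcal G$-measurable vector obtained from $P$ by setting the coordinates in $S$ to $v$.

**Lemma A.2.** If $\varphi$ is bounded with $\int_{-1}^1\varphi=0$, and the $\alpha_i$ are bounded and $\mathcal G$-measurable, then
$$E\Big[\Big(\sum_{i\in S}\alpha_i\varphi(u_i)\Big)^2\,\Big|\,\mathcal G\Big]\le C\big(|S|+h^2|S|^2\big).$$

**Proof.** Given the other coordinates, Assumption 2.2 shows that $(u_i,u_j)$ has density
$$\kappa\, e^{A_1(u_i)+A_2(u_j)}\{1+O(hc_{ij})\},\qquad \kappa\le C,\quad |A_1|,|A_2|\le Ch.$$
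Since $\int\varphi e^{A_1}$ and $\int\varphi e^{A_2}$ are $O(h)$, we get $|E[\varphi(u_i)\varphi(u_j)\mid\mathcal G]|\le C(h^2+hc_{ij})$. Sum over pairs. □

**Proof of Theorem 5.1.** *Step 1: decomposition.* We have $k_i=0$ for $i\notin M$, and $\eta_i=0$ for $i\notin M\cup S$. Therefore
$$\hat\tau-\tau_h=\frac1n\sum_{i\in S}\eta_i+\frac1n\sum_{i\in M}(\eta_i-k_i\delta_i).$$
By Proposition 5.1 with $Q=M$, the second term is $O_p((nh^2)^{-1/2}+R_n^{1/2})$.

*Step 2: conditional centering.* Work conditionally on $\mathcal G$. For $i\in S$, write
$$x_i=h^2\eta_i=\gamma_i(P)K'(u_i),\qquad \gamma_i(p)=(-1)^{|D_{N_i}|}a_i(D_{N_i})Y_i\,\frac{\prod_{j\in N_i^\circ}\omega'(p_j)}{q_{N_i}(p)} .$$
The $x_i$ are bounded by overlap. The ratio $q/q_{N_i}$ does not depend on $p_i$, and $\int K'=0$. Thus
$$E[x_i\mid\mathcal G,P_{-i}]=0. \tag{A.8}$$

Moving a coordinate $j\in S$ within $H$ changes $\gamma_i$ by at most $Ch\,\Gamma_{ij}$, where
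$$\Gamma_{ij}=\mathbb 1\{j\in N_i\}+\sum_{l\in N_i\setminus\{j\}}c_{lj}.$$
For $j\in N_i$, this follows from Assumption 2.2(2) and the smoothness of $\omega$. For $j\notin N_i$, write
$$1/q_{N_i}(p)=\int\exp\{\ell(p'_{N_i},p_{-N_i})-\ell(p)\}\,dp'_{N_i}$$
and apply Assumption 2.2(3) to the exponent. The matrix $\Gamma$ has bounded row and column sums.

*Step 3: the variance.* Let $\bar K=\frac12\int(K')^2$ and $\varsigma^2=\bar K\sum_{i\in S}\gamma_i(P^\circ)^2$. The row sums give $\gamma_i(P)=\gamma_i(P^\circ)+O(h)$. Lemma A.2 with $\varphi=(K')^2-\bar K$ then yields
$$E\Big[\Big|\sum_{i\in S}x_i^2-\varsigma^2\Big|\,\Big|\,\mathcal G\Big]\le C\big(|S|^{1/2}+h|S|\big)=o_p(nh). \tag{A.9}$$
By (A.5), $h^4\sum_{i\in M}\eta_i^2=O_p(nh^2)$. Hence $n^2h^4\hat\sigma^2=\varsigma^2+o_p(nh)$. Assumption 5.1 now implies $nh/\varsigma^2=O_p(1)$ and $nh^2\hat\sigma/\varsigma\overset p\to1$.

*Step 4: normality.* Let $T=\sum_{l\in S}x_l$. Let $T_j$ be $\sum_{l\in S\setminus\{j\}}x_l$ evaluated at $u_j=0$. It does not depend on $P_j$, and the column sums give $T-T_j=x_j+O(h)$. Put $\Psi(t)=E[e^{\mathrm itT/\varsigma}\mid\mathcal G]$. By (A.8) and a Taylor expansion,
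$$\begin{aligned}
\Psi'(t)&=\frac{\mathrm i}\varsigma\sum_{j\in S}E\Big[x_je^{\mathrm itT/\varsigma}\big(1-e^{-\mathrm it(T-T_j)/\varsigma}\big)\,\Big|\,\mathcal G\Big]\\
&=-\frac t{\varsigma^2}E\Big[e^{\mathrm itT/\varsigma}\sum_{j\in S}x_j^2\,\Big|\,\mathcal G\Big]+O\Big(\frac{|t|h|S|}{\varsigma^2}+\frac{t^2|S|}{\varsigma^3}\Big).
\end{aligned}$$
By (A.9), $\Psi'(t)+t\Psi(t)=o_p(1)$ uniformly on compact sets. Integrating the derivative of $e^{t^2/2}\Psi(t)$ gives $\Psi(t)\overset p\to e^{-t^2/2}$. Bounded convergence then gives $T/\varsigma\overset d\to N(0,1)$.

The expansion follows with $\mathcal Z_n=T/(nh^2\hat\sigma)$. The remaining claims follow from Assumption 5.1 and Proposition 5.2. □

**Proof of Theorem 5.2.** With $E_i$ as in (A.4), let $\tilde e_i=k_i\delta_i-E_i[k_i\delta_i]$. Then
$$\tau_h-\tau(v)=\frac1n\sum_i\tilde e_i+O(h^s),\qquad E\tilde e_i^2\le C/h.$$

For disjoint blocks, condition on $Z$ and on the unobservables outside both blocks. The variable $\tilde e_i$ depends on block $N_j$ only through $D_{N_j}$. Let $\tilde e_i^0$ be its value at $D_{N_j}=0$, and define $\tilde e_j^0$ symmetrically. Integrating over one block at a time shows that $\tilde e_i^0\tilde e_j$, $\tilde e_i\tilde e_j^0$ and $\tilde e_i^0\tilde e_j^0$ all have mean zero. Thus
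$$E\tilde e_i\tilde e_j=E(\tilde e_i-\tilde e_i^0)(\tilde e_j-\tilde e_j^0).$$
Moreover,
$$|\tilde e_i-\tilde e_i^0|\le C\big\{|k_i|b_{ij}+E_i[|k_i|b_{ij}]\big\},$$
and the right side depends only on block $N_i$. Independence of the two blocks gives $|E\tilde e_i\tilde e_j|\le CE[|k_ik_j|b_{ij}b_{ji}]$. Summing over pairs,
$$E(\tau_h-\tau(v))^2\le C\{h^{2s}+(nh)^{-1}+ER_n\}.$$
Propositions 5.1 and 5.2(3) now give the risk bound. Under the additional conditions, $\tau_h-\tau(v)=o_p(\hat\sigma)$ and $nh^3R_n\overset p\to0$, so Theorem 5.1 applies. □

**Proof of Proposition 5.3.** Restrict $\theta$ to a small fixed neighborhood of $\theta_0$. The conditions of Lemma 2.1(a) hold uniformly there.

*Step 1: the scores.* By (2.2), $\|Z_i\|\le C(1+|\operatorname{logit}P_i|)$, and hence $f_i(1+\|Z_i\|^2)\le C$. Differentiating (2.1) in $\theta$ gives
$$\dot P=\big(I-\lambda\operatorname{diag}(f)W\big)^{-1}\operatorname{diag}(f)\,[Z,\ WP].$$
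The inverse is bounded in $\|\cdot\|_\infty$, so the rows $\dot P_i$ are bounded. Differentiating again and using $|F''|\le F'$ bounds the second derivatives.

At $\theta_0$, use (2.2) to express $Z$, and therefore $\dot P$, as a function of $P$. Replacing $P$ by $P^\circ$ changes every entry of $f$ and of $\operatorname{diag}(f)[Z,WP]$ by $O(h)$. It thus changes each $\dot P_i$ by $O(h)$.

*Step 2: the densities.* Let $p=P(\theta)$ with $p_N\in J^N$ and $|N|\le m$. Let $p'$ differ from $p$ only on $N$, with $f'_k=p_k'(1-p_k')$ and $t_k=\{\zeta_k(p')-\zeta_k(p)\}/\beta_1$. By (A.1),
$$\frac1{q_N(p)}=\int\prod_k\frac{g_k(Z_{k1}+t_k)}{g_k(Z_{k1})}\prod_{l\in N}\frac{f_l}{f_l'}\;e^{\Phi(f')-\Phi(f)}\,dp_N'.$$
The column sums of $W$ give $\sum_k\|\partial_\theta t_k\|\le C(1+\sum_{l\in N}|\operatorname{logit}p_l'|)$. The derivatives of $\Phi$ give
$$\|\partial_\theta\{\Phi(f')-\Phi(f)\}\|\le C+C\sum_{l\in N}\sum_k\bar G_{lk}\bar G_{kl}\le C.$$
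The integrand is at most a constant times the product density in (A.2), under which $|\operatorname{logit}p_l'|$ has bounded mean. Hence $\|\partial_\theta(1/q_N)\|\le C$. It follows that $\gamma_i$, defined for all $i$ as in the proof of Theorem 5.1, is Lipschitz in $\theta$ while $P_i(\theta)\in J$.

*Step 3: expansion.* Let $\epsilon=\|\hat\theta-\theta_0\|$, which is $o_p(h)$. With probability tending to one, only the $O_p(nh)$ nodes with $|P_i-v|\le2h$ contribute. For these nodes,
$$\eta_i(\hat\theta)-\eta_i(\theta_0)=h^{-3}\gamma_iK''(u_i)\dot P_i(\hat\theta-\theta_0)+O(\epsilon h^{-2}+\epsilon^2h^{-4}).$$
Consider $\sum_i\gamma_iK''(u_i)\dot P_i$. There are $O_p(nh^2)$ nodes in $M$ with $P_i\in H$. On $S$, replacing $\gamma_i\dot P_i$ by its value at $P^\circ$ costs $O_p(nh^2)$. Lemma A.2 with $\varphi=K''$ bounds what remains by $O_p(\sqrt{nh}+nh^2)=O_p(nh^2)$. Hence $\hat\tau$ changes by
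$$O_p(\epsilon/h+\epsilon^2/h^3)=o_p\big((nh^3)^{-1/2}\big).$$
By the triangle inequality, $\hat\sigma$ changes by $O_p(n^{-1}\sqrt{nh}\,\epsilon h^{-3})$, which is also $o_p((nh^3)^{-1/2})$.

Finally, a uniform error $\epsilon'$ in $1/q_{N_i}$ changes both statistics by $O_p(\epsilon'/h)$. This proves the last claim. □

### A.4 Proof for the Minimax Results

**Proof of Theorem 5.3.** The upper bounds follow from Theorem 5.2 and Proposition 5.2(3). We prove a lower bound for each term separately.

*The term $n^{-s/(2s+3)}$.* Let $Y_i(d)=d_i\epsilon_i$, where $\epsilon_i\in\{-1,1\}$ and $E[\epsilon_i\mid V_i=u]=\mu(u)$. There is no interference, and $\tau=\mu$. With $h=n^{-1/(2s+3)}$, compare $\mu=0$ with
$$\mu(u)=c\,h^s\varphi((u-v)/h).$$
Here $\varphi$ is smooth and supported in $[-1,1]$, with $\varphi(0)=1$ and $\int\varphi=0$. For small $c$, both laws belong to $\mathcal P(0)\cap\mathcal P_\pm$.

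Put $\bar\mu(p)=\int_0^p\mu$. This function vanishes off $H$ and is bounded by $Cch^{s+1}$. Given $Z$, the observations are independent, with
$$\Pr(D_i=1,Y_i=\pm1\mid Z)=\{P_i\pm\bar\mu(P_i)\}/2.$$
Bounding each Kullback–Leibler divergence by the $\chi^2$ divergence, the total is at most
$$\sum_iE\big[\bar\mu(P_i)^2/P_i\big]\le Cc^2nh^{2s+3}=Cc^2.$$
When two laws have bounded divergence, no estimator has risk of smaller order than the squared distance between their parameters (Tsybakov, 2009, Theorem 2.2). Here that distance is $ch^s$.

For the other two terms we place priors on deterministic outcome functions, independently of $(V,Z)$. Such functions satisfy Assumption 3.2, and $\tau(v)=n^{-1}\sum_i\delta_i$. The maximum risk is at least the expected conditional variance of $\tau(v)$ given any information that determines the data.

*The term $\sqrt{B/n}$.* We may assume $B\ge1$, since otherwise the first term dominates. Form $\lfloor n/g\rfloor$ disjoint groups of size $g=\lfloor B\rfloor$, and give any leftover nodes zero outcomes. For each group $Q$, draw a fair sign $\epsilon_Q$ and a fair bit $\pi_Q$, all independently. For $i\in Q$, set
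$$Y_i(d)=\epsilon_Q(2d_i-1)\,\mathbb 1\Big\{\sum_{j\in Q}d_j\equiv\pi_Q\pmod 2\Big\}.$$
Then $B_n\le g-1$. Exactly one value of $d_i$ satisfies the congruence, so $\delta_i=\epsilon_Q$.

With probability $1/2$, the congruence fails at $D$. All outcomes in $Q$ are then zero, and the data say nothing about $\epsilon_Q$. The risk is therefore at least
$$\frac12\Big\lfloor\frac ng\Big\rfloor\Big(\frac gn\Big)^2\ge\frac B{8n}.$$

*The term $n^{-1/4}$.* Let $r=n^{-1/2}$. Draw a Poisson number of sets $T$, with mean $\sqrt n\,(1-r)^{-n/2}$. Each set contains each node independently with probability $r$, and carries an independent fair mark $\epsilon_T\in\{0,1\}$. For $x\in\{0,1\}^n$, define
$$y_i(x)=\max\big\{\max(x_i,\epsilon_T):\ i\in T,\ x_j=1\text{ for all }j\in T\setminus\{i\}\big\},$$
where the maximum of an empty set is zero. Draw $\pi$ uniformly from $\{0,1\}^n$, and put
$$Y_i(d)=(1-2\pi_i)\,y_i(d\oplus\pi),$$
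where $\oplus$ is addition modulo two. Each $y_i$ is nondecreasing, so spillovers are sign-stable. The vector $x=D\oplus\pi$ is uniform and independent of the sets and marks. Also, $\delta_i=y_i(1,x_{-i})-y_i(0,x_{-i})$.

Call $T$ *full* if $x_j=1$ for all $j\in T$. If $x_i=0$, neither $Y_i$ nor $\delta_i$ involves a full set. If $x_i=1$, then $y_i(x)$ indicates that $i$ lies in a full set, while $y_i(0,x_{-i})$ indicates that $i$ lies in a full set with mark one. The data therefore do not depend on the marks of the full sets.

Condition on everything except these marks. Up to a constant, $-n\tau(v)$ is then the size of the union of the full sets with mark one. Raising $\epsilon_T$ increases this size by at least $U_T$, the number of nodes that lie in $T$ and in no other full set. Bessel's inequality for the orthonormal variables $2\epsilon_T-1$ shows that the conditional variance of $n\tau(v)$ is at least $\frac14\sum_{T\text{ full}}U_T^2$.

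Suppose that $x$ has $n_1$ ones. The full sets form a Poisson process of total mass $\Lambda=\sqrt n\,(1-r)^{n/2-n_1}$, and each contains each of these $n_1$ nodes independently with probability $r$. By the Mecke formula (Last and Penrose, 2017, Theorem 4.1), an expected sum over the sets equals $\Lambda$ times the expected summand for one independent set added to the process. A given node is missed by all the other full sets with probability $e^{-\Lambda r}$. Jensen's inequality therefore gives
$$E\Big[\sum_{T\text{ full}}U_T^2\,\Big|\,x\Big]\ge\Lambda\big(n_1re^{-\Lambda r}\big)^2.$$
With probability at least $3/4$, $|n_1-n/2|\le\sqrt n$. For $n\ge16$ this implies $\Lambda/\sqrt n\in[1/4,4]$ and $n_1\ge n/4$, so the right side is at least $cn^{3/2}$. The risk for $\tau(v)$ is thus at least $cn^{-1/2}$. □
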